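\documentclass[a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sbb}{\mathsf{b}}
\newcommand{\scc}{\mathsf{c}}
\newcommand{\ch}{\operatorname{ch}}
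\newcommand{\gr}{\operatorname{gr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{False theta functions behind logarithmic CFTs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a Weyl-type character formula for every $C_2$-cofinite vertex operator algebra of CFT type with an action of a torus. We then decide whether the $\hat Z$-invariants of negative definite Seifert manifolds come from such algebras. For any number of singular fibers, they are, up to the usual normalization, linear combinations of singlet characters of a $C_2$-cofinite logarithmic VOA. For a Seifert homology sphere with four or more singular fibers, no simple $C_2$-cofinite VOA has this property, whatever the rank of the torus.
\end{abstract}

\maketitle

\section{Introduction}

Many logarithmic conformal field theories (LCFTs) have a continuous symmetry which is not generated by currents. The basic examples are the multiplet W-algebras of Feigin--Tipunin \cite{FT}. Their characters obey a Weyl-type formula \cite{Sug1}, which Li--Sugimoto \cite{LS} derived from a set of Lie algebraic axioms called a shift system. On a weight space of the maximal torus, this formula becomes a false theta function \cite{BM}.

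False theta functions also arise as the $\hat Z$-invariants of negative definite plumbed $3$-manifolds \cite{GPPV}, and a dictionary between these manifolds and LCFTs was proposed in \cite{CCFGH,CFGHP}. It asks for a logarithmic vertex operator algebra (VOA) whose characters give $\hat Z$ up to linear combinations and powers of $q$ and $\eta$; see \cite[Section 1.1]{Sug2}. Seifert manifolds with three and four singular fibers correspond in this sense to the triplet algebras $\cW(p)$ and $\cW(p_+,p_-)$. Both are $C_2$-cofinite, but only the first is simple. For more fibers, \cite{LS,Sug2} propose a nested Feigin--Tipunin construction, whose underlying VOAs are hypothetical.

In Part \ref{part1}, we show that a Weyl-type character formula follows from $C_2$-cofiniteness alone. In Part \ref{part2}, we establish the dictionary for all negative definite Seifert manifolds in the class of $C_2$-cofinite VOAs, and disprove it in the class of simple ones.

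Let us state the results. All VOAs are of CFT type. Let $W$ be a VOA on which a torus $T$ with character lattice $X$ acts by automorphisms. An \emph{equivariant module} is a $W$-module $M$ of finite length with a grading $M=\bigoplus_{\alpha\in X}M^\alpha$ compatible with that of $W$. We put $q=e^{2\pi i\tau}$ and
\[
\ch_qM^\alpha=\operatorname{tr}_{M^\alpha}q^{L_0-c/24},\qquad
\ch_{z,q}M=\sum_\alpha z^\alpha\ch_qM^\alpha .
\]
The $M^\alpha$ are modules over the singlet algebra $W^T$, and we call the series $\ch_qM^\alpha$ \emph{singlet characters}. Denote by $\cM$ the algebra spanned by the components of logarithmic vector-valued modular forms (see Section \ref{sec:prelim}).

\begin{theorem}\label{thmA}
Let $W$ be a $C_2$-cofinite VOA with an action of a torus $T$.
\begin{enumerate}
\item \textbf{(Weyl-type character formula)}
For every equivariant module $M$,
\begin{equation}\label{weyl}
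\ch_{z,q}M=\frac{\sum_{j=1}^n z^{\mu_j}g_j(\tau)\,\theta_j(z,\tau)}{\prod_{i=1}^d(1-z^{\alpha_i})},
\end{equation}
where $\alpha_i\in X\setminus\{0\}$, $\mu_j\in X_\Q$, $g_j\in\cM$, and $\theta_j$ is a theta function of positive semidefinite rational index $Q_j$.
\item \textbf{(Uniqueness of the index)}
If $W$ is simple and $T$ acts faithfully, then all $Q_j$ can be taken equal to one positive definite form, independent of $M$.
\end{enumerate}
\end{theorem}

Thus singlet characters are always $\cM$-linear combinations of partial theta functions (Corollary \ref{cor:partial}). By the Weyl denominator formula, the same holds for the multiplicity spaces of any connected reductive group of automorphisms. The closest general results are the modular invariance theorems for the identity \cite{Zhu,Miy} and for automorphisms of finite order \cite{DLM}, and the Jacobi property for inner automorphisms of rational VOAs \cite{KM}. Denominators do not appear in those results.

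The next two theorems concern the $\hat Z$-invariants for $\mathfrak{sl}_2$.

\begin{theorem}\label{thmB}
Let $Y$ be the boundary of a negative definite star-shaped plumbing with any number of legs. Then there exist $\delta\in\Q$ and a $C_2$-cofinite irrational VOA
\[
W=\cW(2)^{\otimes m}\otimes\cW(2,3)^{\otimes n}\otimes V_L
\]
with an action of $\C^\times$, where $V_L$ is a lattice VOA, such that for every $\mathrm{spin}^c$ structure $\mathfrak s$ the series $q^{-\delta}\hat Z_{\mathfrak s}(Y)/\eta$ is a $\Q$-linear combination of singlet characters of $W$.
\end{theorem}

Let $\cM'$ be the algebra generated by $\cM$ and all powers $q^a$, $a\in\C$.

\begin{theorem}\label{thmC}
Let $Y=\Sigma(p_1,\dots,p_N)$ be a Seifert homology sphere with $N\geq4$ singular fibers. Let $F_1,\dots,F_n$ be singlet characters of simple $C_2$-cofinite VOAs, with respect to tori of arbitrary ranks. Then there is no identity
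\[
g\,\hat Z(Y)=g_0+g_1F_1+\dots+g_nF_n,\qquad g,g_0,\dots,g_n\in\cM',\quad g\neq0 .
\]
\end{theorem}

Hence a Seifert homology sphere comes from a simple $C_2$-cofinite VOA exactly when it has at most three singular fibers. In particular, the non-simplicity of $\cW(p_+,p_-)$ cannot be cured by a better choice of algebra. Nor can the dictionary be realized by the simple self-dual $C_2$-cofinite VOAs, which are the ones known to give modular tensor categories \cite{McR}.

Let us explain the proofs. For Theorem \ref{thmA}, we twist modules by the generic point of $T$. Spectral flow and Galois conjugation force their characters to be theta functions, and their specializations span all characters over $\Q(T)$. They play the role of the standard modules of \cite{CR}. For Theorem \ref{thmB}, we cancel the poles of a theta quotient by rescaling its elliptic variable, and use $\cW(2,3)$ to connect the different indices which result. For Theorem \ref{thmC}, we construct a linear functional on partial theta functions which kills every singlet character with a single index, but does not kill $\hat Z(Y)$.

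We note the limits of these results. The algebra in Theorem \ref{thmB} is not canonical, and we do not identify it with a nested Feigin--Tipunin construction. We also leave open the existence of non-simple $C_2$-cofinite VOAs for graphs which are not star-shaped, and for Lie algebras of higher rank.

\part{Weyl-type character formula}\label{part1}

Throughout Part \ref{part1}, $W$ is a $C_2$-cofinite VOA with an action of a torus $T$.

\section{Twisted modules}

\subsection{Preliminaries}\label{sec:prelim}
Let $X^\vee$ be the dual lattice of $X$ and $\ft=X^\vee\otimes\C$. We write $z^\alpha=e^{2\pi i\la\alpha,u\ra}$ for $u\in\ft$. The $X$-degree of a vector is called its \emph{charge}, and $\Delta_a$ is the conformal weight of $a\in W$.

Let $Q\colon X^\vee_\Q\to X_\Q$ be symmetric and positive semidefinite. Its image $E_Q$ has the inner product $|Q\xi|^2=\la Q\xi,\xi\ra$. A \emph{theta function of index $Q$} is a series
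\[
\theta_{\Gamma+b}(z,\tau)=\sum_{k\in\Gamma+b}z^kq^{|k|^2/2},
\]
where $\Gamma$ is a full lattice in $E_Q$ and $b\in E_Q$.

Consider the holomorphic functions $g$ on the upper half plane $\HH$ with the following property. For some $w\in\frac12\Z$, the transforms $(c\tau+d)^{-w}g(\frac{a\tau+b}{c\tau+d})$ under $SL_2(\Z)$ span a finite-dimensional space, and near $i\infty$ each of them is a finite sum of terms $\tau^jq^\lambda h(q^{1/n})$, with $\lambda\in\C$ and $h$ a convergent power series. The span $\cM$ of these functions is an algebra. It contains $\eta^{\pm1}$ and all theta constants with polynomial insertions.

We use two known results. First, the central charge and the conformal weights of $W$-modules are rational \cite[Corollary 5.10]{Miy}. Second, let $\sigma$ be an automorphism of finite order and $L$ a simple $\sigma$-stable module. Then $\operatorname{tr}_L\sigma q^{L_0-c/24}$ converges on $\HH$ and has the above property with $w=0$ \cite[Sections 5, 6 and 8]{DLM}.

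\subsection{Modules with a parameter}

\begin{definition}
Let $R$ be a commutative $\C$-algebra and $x\in\ft\otimes R$. An \emph{$x$-module} is an $R$-module graded by a charge in $X$ and a \emph{level} in $\Z$, with levels bounded below, together with operators $a_{(n)}$ $(n\in\Z)$ depending linearly on $a\in W$. We require that $\mathbf 1_{(n)}=\delta_{n,-1}$, that $a_{(n)}$ has bidegree $(\alpha,\Delta_a-n-1)$ for $a\in W^\alpha$, and that
\begin{equation}\label{borcherds}
\begin{split}
&\sum_{i\geq0}\binom{m-\la\alpha,x\ra}{i}(a_{(l+i)}b)_{(m+n-i)}\\
&\qquad=\sum_{i\geq0}(-1)^i\binom li\bigl(a_{(m+l-i)}b_{(n+i)}-(-1)^lb_{(n+l-i)}a_{(m+i)}\bigr)
\end{split}
\end{equation}
for all $l,m,n\in\Z$.
\end{definition}

For $R=\C$ these are the modules twisted by $e^{-2\pi ix}$, with the modes relabeled by integers. For $\xi\in X^\vee$, put $\deg_\xi=\text{level}-\la\text{charge},\xi\ra$.

Fix homogeneous vectors $a^1,\dots,a^s$ of positive weight which generate the algebra $W/C_2(W)$. Let $M$ be an $x$-module generated by a homogeneous vector $m$. Let $F_pM$ be the $R$-span of the vectors $b^1_{(n_1)}\cdots b^k_{(n_k)}m$ with $\sum\Delta_{b^j}\leq p$. Denote by $\bar a_{(n)}$ the operator of degree $\Delta_a$ induced on $\gr M$. The following is a uniform version of the spanning set theorems of \cite{GN,Bu}; see \cite[Section 8]{Tan} for related results on twisted modules.

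\begin{lemma}\label{lem:pbw}
Suppose that $a^i_{(n)}m=0$ for $n\geq N_i$, and put $\sigma_{i,j}=\bar a^i_{(N_i-j)}$.
\begin{enumerate}
\item The $\sigma_{i,j}$ commute, vanish for $j\leq0$, and generate $\gr M$ from $m$. Moreover $\sigma_{i,j}^{d_j}=0$, where $d_j$ depends only on $W$ and $j$.
\item For every $\xi\in X^\vee$ and $n\in\Z$, the part of $M$ with $\deg_\xi\leq n$ is finitely generated over $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\bar a(\zeta)=\sum\bar a_{(n)}\zeta^{-n-1}$. The case $l=0$ of \eqref{borcherds} shows that all symbols commute. The case $l=-1$ gives $\overline{a_{(-1)}b}(\zeta)=\bar a(\zeta)\bar b(\zeta)$. Taking $b=\mathbf 1$, we find
\[
(L_{-1}a)_{(n)}=-(n-\la\alpha,x\ra)a_{(n-1)},
\]
so the symbols of $L_{-1}a$ vanish. Since $\gr M$ is cyclic, a symbol which kills $m$ is zero. Therefore $a\mapsto\bar a(\zeta)$ is a homomorphism from $W/C_2(W)$ to Laurent series over a commutative ring.

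In particular, $(\sum_{j\geq1}\sigma_{i,j}\zeta^j)^d=0$ for some $d$ depending only on $W$. Every coefficient of a nilpotent power series is nilpotent, as one sees modulo each prime ideal. Applying this to the universal such series gives (1).

The operator $\sigma_{i,j}$ raises $\deg_\xi$ by $j$ plus a constant. So only finitely many nonzero monomials have $\deg_\xi\leq n$, which proves (2).
\end{proof}

The proof of (1) applies equally to the transposed operators on a cyclic graded dual, with $\zeta$ replaced by $\zeta^{-1}$.

By (2), a finitely generated $x$-module $M$ has a \emph{spectral flow} $M^{[\xi]}$. This is the $(x+\xi)$-module with the same underlying space, with level $\deg_\xi$, and with $a_{(n-\la\alpha,\xi\ra)}$ in place of $a_{(n)}$.

\subsection{Generic modules}
From now on $x$ is the tautological point of $\ft$ over $S=\C[\ft]$. There is a universal $x$-module $P$ over $S$ with nonnegative levels and a generator of bidegree $(0,0)$. To construct it, divide the free $S$-algebra on the $a_{(n)}$ by the left ideal generated by its part of negative level. Then impose the relations, which have become finite sums.

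The level zero part $\mathcal A$ of $P$ is an $X$-graded algebra, the twisted Zhu algebra. It is finite over $S$ by Lemma \ref{lem:pbw}. As usual, after base change to a field, a simple module is determined by its lowest level $U$, a graded simple $\mathcal A$-module: it is the simple quotient of $P\otimes_{\mathcal A}U$. Hence there are finitely many simple modules up to shifts of the gradings. Recall also that graded simple modules over a finite-dimensional $X$-graded algebra are simple as ungraded modules \cite{GG}.

Let $K$ be an algebraic closure of $\C(\ft)$. A simple $x$-module $\LL$ over $K$ will be called \emph{generic}. Denote by $\Phi_\LL(z,q)$ the generating series of its dimensions, where $z$ records the charge and $q$ the level.

\begin{lemma}\label{lem:theta}
There is a subgroup $\Lambda\subseteq X^\vee$ of finite index such that for every generic $\LL$,
\[
\Phi_\LL=z^\mu\sum_b h_b(q)\,\theta_{Q\Lambda+b}(z,\tau).
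\]
Here the sum is finite, $Q=Q_\LL$ is positive semidefinite, $\mu\in X_\Q$, and the series $h_b$ have nonnegative coefficients.
\end{lemma}

\begin{proof}
Conjugating $\LL^{[\xi]}$ by a $\C$-automorphism of $K$ which sends $x+\xi$ to $x$, we obtain a generic module. So the substitutions $z^\alpha\mapsto z^\alpha q^{-\la\alpha,\xi\ra}$ permute the finite set of series $\Phi_\LL$ modulo monomials. Let $\Lambda$ be the kernel of this action. For $\xi\in\Lambda$ we have
\begin{equation}\label{quasiperiod}
\Phi_\LL(zq^{-\xi},q)=z^{Q\xi}q^{e(\xi)}\Phi_\LL(z,q)
\end{equation}
with unique $Q\xi\in X$ and $e(\xi)\in\Z$. Composing two substitutions shows that $Q$ is additive and
\[
e(\xi+\xi')=e(\xi)+e(\xi')-\la Q\xi,\xi'\ra .
\]
Thus $Q$ is symmetric, and $e(\xi)=-\frac12\la Q\xi,\xi\ra-\la\mu,\xi\ra$ for some $\mu\in X_\Q$. The dimensions are therefore invariant under
\[
(\alpha,n)\mapsto\bigl(\alpha-Q\xi,\ n-\la\alpha-\mu,\xi\ra+\tfrac12\la Q\xi,\xi\ra\bigr).
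\]
As the levels are bounded below, $Q$ is positive semidefinite and every charge lies in $\mu+E_Q$. Summing over the orbits gives the formula.
\end{proof}

\section{Proof of the character formula}

\subsection{Standard modules}
Let $L^1,\dots,L^n$ be the simple equivariant $W$-modules, up to shift.

\begin{lemma}\label{lem:standard}
There are equivariant modules $V^1,\dots,V^n$ such that $L^i$ is a composition factor of $V^i$, each $\ch_{z,q}V^i$ is a monomial times some $\Phi_\LL$, and
\[
\ch_{z,q}V^i=\sum_jD_{ij}(z)\ch_{z,q}L^j,\qquad D_{ij}\in\Z[X],\quad\det D\neq0 .
\]
\end{lemma}

\begin{proof}
Choose a graded composition series of the left module $\mathcal A\otimes_SK$. The algebra acts on each factor $U$ through the full matrix algebra. Hence there is a finitely generated $S$-subalgebra $R\subset K$ such that $\mathcal A\otimes_SR$ has a graded filtration whose factors are free $R$-forms $U_R$ of these modules, with $\mathcal A\otimes_SR\to\operatorname{End}_RU_R$ surjective.

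The image of $\operatorname{Spec}R$ contains a nonempty open subset of $\ft$, and so contains a point $\xi\in X^\vee$. Choose $R\to\C$ over $\xi$ and extend it to a valuation ring $\mathcal O$ of $K$ with residue field $\C$. The filtration specializes to a composition series. Thus the lowest level of $(L^i)^{[\xi]}$ is, up to shift, $U_R\otimes_R\C$ for some $U$.

Let $\LL$ be the generic module with lowest level $U$. By Lemma \ref{lem:pbw}, the $x$-submodule over $\mathcal O$ generated by $U_R$ has finitely generated homogeneous components. They are torsion-free, hence free. The reduction of this submodule is therefore a $\xi$-module with dimension series $\Phi_\LL$. Let $V^i$ be its spectral flow by $-\xi$.

The operator $L_0-\text{level}-\la\text{charge},x\ra$ commutes with all modes, so it is a scalar on $\LL$. Consequently $L_0$ agrees with the level of $V^i$ up to a constant. The weight spaces of $V^i$ are finite-dimensional and there are finitely many simple $W$-modules, so $V^i$ has finite length. Its character has the required form by the proof of Lemma \ref{lem:theta}.

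Let $e_j$ be the minimum of $L_0-\la\text{charge},\xi\ra$ on $L^j$. The lowest level of $(V^i)^{[\xi]}$ is simple, so it meets only the composition factor $L^i$. Hence the matrix $\bigl(q^{e_j-e_i}D_{ij}(q^{-\xi})\bigr)$ is the identity modulo positive powers of $q$, and $\det D\neq0$.
\end{proof}

By Lemma \ref{lem:theta}, we can write
\begin{equation}\label{standardchar}
\ch_{z,q}V^i=z^\mu\sum_bg_b(\tau)\,\theta_{Q\Lambda+b}(z,\tau).
\end{equation}
The $g_b$ converge on $\HH$, because the full character does. Choose a subgroup $X'\subseteq X$ of finite index with $X'\cap E_Q=Q\Lambda$. Then $g_b(\tau)\theta_{Q\Lambda+b}(1,\tau)$ is the character of the part of $V^i$ with charges in one coset of $X'$. It is thus a linear combination of traces of elements of $T$ of finite order on simple modules. Since $\theta_{Q\Lambda+b}(1,\tau)$ is a nonzero modular form for a congruence subgroup, Section \ref{sec:prelim} gives $g_b\in\cM$.

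In particular, \eqref{standardchar} converges absolutely for all $(u,\tau)\in\ft\times\HH$. The same then holds for $\ch_{z,q}L^i$, which it dominates.

\subsection{The denominator}

\begin{lemma}\label{lem:irrational}
Suppose that $\la\alpha,u\ra\notin\Q$ for all $\alpha\in X\setminus\{0\}$. Then the functions $\tau\mapsto\theta_{Q\Lambda+b}(e^{2\pi iu},\tau)$, for distinct pairs $(Q,b)$ with $b\in E_Q/Q\Lambda$, are linearly independent over $\cM$.
\end{lemma}

\begin{proof}
Suppose that there is a nontrivial relation with coefficients $g_{Q,b}$. Put $\tau=i/y$ and $p=e^{-2\pi y}$. Poisson summation turns the relation into
\[
\sum_Q\sum_{\nu}G_Q(\nu)\,p^{|\nu|^2/2-\la\nu,u\ra}=0 .
\]
Here $\nu$ runs over the dual lattice of $Q\Lambda$ in $E_Q$, and $G_Q(\nu)$ is a nonzero constant times
\[
y^{\operatorname{rk}Q/2}\,p^{\la Qu,u\ra/2}\sum_be^{2\pi i(\nu,b)}g_{Q,b}(i/y).
\]
The $G_Q$ are periodic in $\nu$ and not all zero.

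Expand everything in the monomials $y^{j/2}p^s$. Only finitely many terms have $\operatorname{Re}s$ below a given bound, so the relation holds coefficientwise. Fix a power of $y$ and a coset $s_0+\Q+\la X_\Q,u\ra$ of exponents which occur in some $G_Q(\nu)$. The corresponding part of $G_Q(\nu)$ is a finite sum $p^{s_0}\sum_\mu p^{-\la\mu,u\ra}H_{Q,\mu}(\nu)$. Here $\mu\in X_\Q$, and $H_{Q,\mu}$ is a periodic function with values in Puiseux series in $p$. Extend $H_{Q,\mu}$ by zero to $X_\Q$. The assumption on $u$ gives
\[
\sum_{Q,\mu}H_{Q,\mu}(k-\mu)\,p^{|k-\mu|_Q^2/2}=0\qquad\text{for all }k\in X_\Q .
\]

Choose $H_{Q,\mu}\neq0$ with $\operatorname{rk}Q$ maximal, and let $k$ tend to infinity along a general arithmetic progression in the support of this term. (If $Q=0$, take $k=\mu$.) Only the terms belonging to the affine space $\mu+E_Q$ survive, and we may assume that their coefficients $H$ are constant on the progression. Distinct pairs $(Q,\mu)$ give exponents whose difference is a nonconstant polynomial. So eventually a single term has the lowest order in $p$, a contradiction.
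\end{proof}

Let us prove Theorem \ref{thmA}(1). By Lemma \ref{lem:standard} and \eqref{standardchar},
\[
\ch_{z,q}M=\sum_{Q,b,j}r_{Q,b,j}(z)\,g_j(\tau)\,\theta_{Q\Lambda+b}(z,\tau),
\]
where the $g_j\in\cM$ are linearly independent over $\C$ and the $r_{Q,b,j}$ are rational functions on a finite cover of $T$. Let $Z$ be an irreducible hypersurface along which some $r_{Q,b,j}$ has a pole. The left-hand side is holomorphic. Hence, at a general point of $Z$, the leading polar coefficients give a nontrivial relation over $\cM$ among the theta functions. By Lemma \ref{lem:irrational}, a dense open subset of $Z$ is covered by the countably many hypersurfaces $z^\alpha=1$. So $Z$ lies in one of them, and \eqref{weyl} follows.

\subsection{The simple case}
Let us prove Theorem \ref{thmA}(2). The argument is a uniform version of the reduction of conformal blocks by Ward identities, as in \cite{AN}.

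Let $\LL$ be generic with index $Q$, and let $\LL'$ be its graded dual. Fix a nonzero homogeneous vector $m_0$ of lowest level. For $\xi\in\Lambda$, choose a nonzero homogeneous $v_\xi\in W$ of minimal $\deg_\xi$, and let $\alpha_\xi$ be its charge. Choose also a nonzero $m'_\xi\in\LL'$ supported on one homogeneous component of minimal $\deg_\xi$. By \eqref{quasiperiod}, this component has charge $Q\xi+O(1)$. We claim that
\begin{equation}\label{conservation}
\alpha_\xi=Q\xi+O(1).
\end{equation}

By simplicity, $m'_\xi$, $v_\xi$ and $m_0$ generate $\LL'$, $W$ and $\LL$, so Lemma \ref{lem:pbw} applies to all three. Let $a$ be one of the $a^i$, of charge $\alpha$, and put $r=\Delta_a-\la\alpha,\xi\ra$. The corresponding symbols are
\[
\sigma_j=\bar a_{(r-j)}\ \text{on }\gr W,\qquad
\sigma'_j=\bar a_{(\Delta_a-j)}\ \text{on }\gr\LL,\qquad
\sigma''_j={}^t\bar a_{(r-2+j)}\ \text{on }\gr\LL' .
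\]
They vanish for $j\leq0$ by the minimality of the generators.

Consider the nonzero form $\Psi(m',v,m)=\sum_n\la m',v_{(n)}m\ra$. Let $p$ be minimal such that $\Psi$ does not vanish on $F_p(\LL'\otimes W\otimes\LL)$. Then $\Psi$ induces a nonzero functional $\bar\Psi$ on $\gr_p$. Sum \eqref{borcherds} over $n$, with $l=r-j_1$ and $m=\Delta_a-j_2$. We find that whenever $j_1+j_2+j_3=\Delta_a+2$, the functional $\bar\Psi$ kills the image of
\[
(\sigma_{j_1}+\cdots)\pm(\sigma'_{j_2}+\cdots)-(\sigma''_{j_3}+\cdots),
\]
where the dots are multiples of symbols of the same kind with smaller indices.

Take a monomial in the symbols on which $\bar\Psi$ is nonzero, with the smallest possible sum of indices. If one index were at least $\Delta_a+2$, we could lower it by using the relation with the other two indices nonpositive. So all indices are at most $\Delta_a+1$. By Lemma \ref{lem:pbw}(1), the length of the monomial is bounded independently of $\xi$. Since $\Psi$ preserves charge, we obtain \eqref{conservation}.

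It follows that $Q$ does not depend on $\LL$. Suppose that $Q\xi=0$. Then $\alpha_{n\xi}$ is bounded for $n\in\Z$, and hence $\deg_{n\xi}\geq-C|n|$ on $W$ for a constant $C$. Letting $n\to\pm\infty$, we get $|\la\alpha,\xi\ra|\leq C$ for all charges $\alpha$ of $W$. These charges are closed under addition, since $Y(a,\zeta)b\neq0$ for nonzero vectors of a simple VOA. Thus $\xi$ acts trivially, and $\xi=0$ by faithfulness. This completes the proof.

\subsection{Partial theta functions}
Let $E$ be a Euclidean space with a $\Q$-structure on which the inner product is rational. A \emph{quasi-polynomial} on $E$ is a finite sum of polynomials multiplied by indicator functions of cosets of full lattices in $E_\Q$. Derivatives $\partial_v$ act on the polynomial factors. Let $\cP(E)$ be the span of the functions $\phi1_P$, where $\phi$ is a quasi-polynomial and $P$ is a rational polyhedron. For $f\in\cM\otimes\cP(E)$, put
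\[
\Theta[f]=\sum_kf(k)q^{|k|^2/2}.
\]
If $\phi$ is a quasi-polynomial, then $\Theta[\phi]\in\cM$.

\begin{corollary}\label{cor:partial}
Every singlet character of $W$ is a finite sum of series $\Theta[f]$ with $f\in\cM\otimes\cP(E)$ and $\dim E\leq\dim T$. If $W$ is simple and $T$ acts faithfully, then for each equivariant $M$ there exist $f\in\cM\otimes\cP(X_\R)$ and a subgroup $\Gamma\subseteq X$ of finite index such that
\[
\ch_qM^n=\sum_kf(k)q^{|k-n|^2/2}\qquad(n\in\Gamma).
\]
\end{corollary}

\begin{proof}
We may assume that the $\alpha_i$ in \eqref{weyl} lie in an open half-space. Then $\prod(1-z^{\alpha_i})^{-1}=\sum_k\pi(k)z^k$, and the vector partition function $\pi$ is piecewise quasi-polynomial \cite{St}. This gives the first assertion. For the second, write $\theta_j=\theta_{\Gamma+b_j}$ and take $f(k)=\sum_jg_j\,\pi(k-\mu_j)1_{\Gamma-b_j}(k)$.
\end{proof}

\part{Application to $\hat Z$-invariants}\label{part2}

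\section{Preliminary from Seifert manifolds}

On the line $\R$, we allow a quasi-polynomial to be a sum of terms belonging to different $\Q$-structures $s\Q$, where $s^2\in\Q_{>0}$. Let $\mathcal L$ be the space of odd quasi-polynomials on $\R$. For $\phi\in\mathcal L$, define the false theta function
\[
I(\phi)=\sum_{k>0}\phi(k)q^{k^2/2}.
\]

Let $Y$ bound a negative definite star-shaped plumbing with vertex set $V$ and linking matrix $B$. By definition \cite{GPPV}, $\hat Z_{\mathfrak s}(Y)$ is a monomial independent of $\mathfrak s$ times
\[
\sum_{\ell\in\mathfrak s+2B\Z^V}c_\ell\,q^{-{}^t\ell B^{-1}\ell/4}.
\]
Here $\sum c_\ell z^\ell$ is the expansion of $\prod_v(z_v-z_v^{-1})^{2-\deg v}$ obtained by averaging the expansions at $0$ and $\infty$.

If $c_\ell\neq0$, then $\ell$ has entries $\epsilon_j=\pm1$ at the leaves, an entry $n$ at the center, and zero elsewhere. For fixed $\epsilon$, the coefficient $c_\ell$ is $\operatorname{sgn}(n)$ times a quasi-polynomial in $n$, with finitely many exceptions. The condition on $\ell$ is periodic in $n$. Completing the square in $n$, the exponent becomes a positive multiple of $(n+\sum_j\epsilon_j/p_j)^2$ plus a constant, where $p_j$ is, up to sign, the determinant of the $j$-th leg. The constant is independent of $\epsilon$, since the legs are disjoint. Therefore
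\begin{equation}\label{zhat}
q^{-\delta}\hat Z_{\mathfrak s}(Y)=I(\phi_{\mathfrak s})+\bigl(\text{a finite linear combination of }q^{k^2/2},\ k\in s\Z\bigr),
\end{equation}
where $\delta,s^2\in\Q$ and $\phi_{\mathfrak s}\in\mathcal L$ is supported on $s\Z$.

For $Y=\Sigma(p_1,\dots,p_N)$ with pairwise coprime $p_j\geq2$ and $N\geq3$, the function $\phi_Y$ in \eqref{zhat} is a nonzero multiple of
\begin{equation}\label{phiY}
\sqrt{\frac{p_1\cdots p_N}2}\Bigl(2m+N-2+\sum_j\frac{\epsilon_j}{p_j}\Bigr)\longmapsto\epsilon_1\cdots\epsilon_N\binom{m+N-3}{N-3}\qquad(m\in\Z);
\end{equation}
see \cite{FIMT,AMi}. The $2^N$ progressions in \eqref{phiY} are disjoint by coprimality. In particular, $\phi_Y'\neq0$ if and only if $N\geq4$.

\section{Main results I: existence}

In this section we prove Theorem \ref{thmB}. A \emph{virtual character} means a complex linear combination of characters.

\subsection{Modular coefficients}
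Let $\cR$ be the ring of modular functions for congruence subgroups which are holomorphic on $\HH$.

\begin{lemma}\label{lem:lattice}
Any finitely many elements of $\cR$ are virtual characters of a single VOA $V_L$, with $L$ even and positive definite.
\end{lemma}

\begin{proof}
Let $\cR_k\subset\cR$ be the span of the theta constants of lattice cosets in the standard space $\Q^{4k}$, divided by $\eta^{4k}$. Finitely many elements of $\cR_k$ are virtual characters of $V_L$ for a sufficiently small $L$. We have $\cR_k\cR_l\subseteq\cR_{k+l}$. Also $1\in\cR_1$, because $\eta=\sum(-1)^nq^{3(n+1/6)^2/2}$ and the forms $3\sum_{i=1}^4x_i^2$ and $\sum_{i=1}^4x_i^2$ are equivalent over $\Q$. So the $\cR_k$ increase to an $SL_2(\Z)$-stable subring $\cR'$, and it suffices to show that $\cR'=\cR$.

An element of $\cR'$ without zeros in $\HH$ is a unit of $\cR'$, since the product of its conjugates is constant. At torsion points, a quotient $(\wp(a)-\wp(b))/(\wp(c)-\wp(d))$ of nonzero differences is a quotient of products of six nonvanishing theta constants with rational characteristics. It therefore lies in $\cR'$. Thus $\cR'$ contains $\lambda^{\pm1}$ and $(1-\lambda)^{\pm1}$ for the Legendre function $\lambda$, and the $x$-coordinates of the torsion points of the Legendre curve. For even $n$, these coordinates separate the points in each fiber of the finite \'etale map $\Gamma(n)\backslash\HH\to\Gamma(2)\backslash\HH$. Hence $\cR'$ contains the coordinate ring of $\Gamma(n)\backslash\HH$.
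\end{proof}

\subsection{Jacobi forms and triplet algebras}
Let $T=\C^\times$, $z=e^{2\pi iu}$ and $t=1-z$. For $m\geq1$, put
\[
\theta_{m,b}=\sum_{k\equiv b\bmod2m}z^kq^{k^2/4m},\qquad\cJ_m=\sum_b\cR\,\theta_{m,b}/\eta,\qquad\cJ_0=\cR .
\]
By the product formula for theta functions, $\bigoplus\cJ_m$ is a graded ring. In terms of Jacobi's theta functions, set
\[
\sa=\frac{\vartheta_1(u)^2}{\eta^2}\in\cJ_1,\qquad
\sbb=\frac{\vartheta_3(u)^2}{\vartheta_3(0)^2}\in\cJ_1,\qquad
\scc=\frac{(\vartheta_1\vartheta_2\vartheta_3\vartheta_4)(u)}{\eta^4}\in\cJ_2 .
\]
For every $\tau$, the $2m$ functions
\begin{equation}\label{basis}
\sa^i\sbb^{m-i}\ \ (0\leq i\leq m),\qquad\scc\,\sa^i\sbb^{m-2-i}\ \ (0\leq i\leq m-2)
\end{equation}
have distinct orders of vanishing at $u=0$. So their matrix with respect to the $\theta_{m,b}/\eta$ has a nowhere vanishing determinant, and they form an $\cR$-basis of $\cJ_m$ (cf.\ \cite[Section 9]{EZ}). In particular $\cJ_{m+6}=\cJ_m\cJ_6$.

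The algebra $\cW(2)$ is the even part of a pair of symplectic fermions. It is simple, irrational and $C_2$-cofinite \cite{AM1}. Give the fermions the charges $\pm1$. By the triple product identity, the characters and supercharacters of the two fermionic sectors are, up to constants,
\[
\frac{\vartheta_1(u)}{(z^{1/2}-z^{-1/2})\eta},\qquad
\frac{\vartheta_2(u)}{(z^{1/2}+z^{-1/2})\eta},\qquad
\frac{\vartheta_3(u)}\eta,\qquad\frac{\vartheta_4(u)}\eta .
\]
Consequently the space
\[
\cS_m^d=\sum_{i+j\leq d}(\sa/t^2)^i(\scc/t)^j\,\cJ_{m-i-2j}[z^{\pm1}]
\]
lies in the $\cR$-span of the equivariant characters of $\cW(2)^{\otimes2m}$.

The algebra $\cW(2,3)$ is a $C_2$-cofinite graded subalgebra of $V_{\sqrt{12}\Z}$ with central charge $0$. It has an ideal $\mathfrak m$ of codimension one. The part of $\mathfrak m$ of lattice degree $n$ is the sum, over $m>|n|$, of the simple Virasoro modules of lowest weight $((12m-5)^2-1)/24$; see \cite{FGST,AM2,MS}. Give this part the charge $12n$, and let $\cT$ be the $\cR$-span of the equivariant characters of $\cW(2,3)$. The trivial module and the lattice modules show that $\cT$ contains $1$ and $\cJ_6$. Hence
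\begin{equation}\label{products}
\cS_m^d\cS_{m'}^{d'}\subseteq\cS_{m+m'}^{d+d'},\qquad\cS^d_{m+6}\subseteq\cS^d_m\cT\quad(m\geq2d).
\end{equation}

\begin{lemma}\label{lem:switch}
We have $(\sbb^6-1)/t^2\in\cT+\cS_6^1$.
\end{lemma}

\begin{proof}
Let $\ell_m$ be the character of the $m$-th Virasoro module above, and put $x_k=q^{k^2/24}$. The Feigin--Fuchs character formula \cite[Chapter 6]{IK} gives
\[
\eta\ell_1=x_1-x_5-\eta,\qquad\eta(\ell_m-\ell_{m+1})=x_{12m-5}+x_{12m+5}-x_{12m-1}-x_{12m+1}.
\]
Taking second differences of $\sum_{m>|n|}\ell_m$ with respect to $n$, we obtain
\[
(z^{12}-2+z^{-12})\ch_{z,q}\mathfrak m=2-\frac1\eta\Bigl(\sum_{b=\pm1}z^{-b}\theta_{6,b}-\sum_{b=\pm5}z^{-b}\theta_{6,b}\Bigr).
\]
The left-hand side lies in $t^2\cT$. On the right, write
\[
z^{-b}\theta_{6,b}+z^b\theta_{6,-b}=\tfrac{z^b+z^{-b}}2(\theta_{6,b}+\theta_{6,-b})-\tfrac{z^b-z^{-b}}2(\theta_{6,b}-\theta_{6,-b}).
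\]
By \eqref{basis}, an odd element of $\cJ_6$ lies in $t\cS_6^1$, and an even element $h$ is congruent to $h|_{u=0}\,\sbb^6$ modulo $t^2\cS^1_6$. Since $\theta_{6,1}-\theta_{6,5}=\eta$ at $u=0$, the right-hand side is congruent to $2-2\sbb^6$.
\end{proof}

\subsection{Proof of Theorem \ref{thmB}}
Let $\phi\in\mathcal L$ be supported on $s\Z$, and fix an integer $e\geq\deg\phi+2$. After dividing $s$ by a suitable integer, we may assume that $s^2=1/(12n)$ with $n\geq e$, and that
\[
\phi(sm)=\sum_lm^l\phi_l(m)\qquad(m\in\Z),
\]
where $\phi_l$ has period $12n$ and parity $(-1)^{l+1}$.

Fix $l$, and write $l+1=2r+\epsilon$ with $\epsilon\in\{0,1\}$. Put $\theta(z)=\sum_m\phi_l(m)z^mq^{m^2/24n}$. A generalized Vandermonde determinant shows that there are $w_1,\dots,w_{r+1}\in\Q$ with
\begin{equation}\label{vandermonde}
\sum_jw_j=1,\qquad\sum_jw_jj^{1-2i}=0\quad(1\leq i\leq r).
\end{equation}
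Set $F=\eta^{-1}\sum_jw_jj^{-l}\theta(z^j)$. We claim that
\begin{equation}\label{claim}
F/t^{l+1}\in\cS^e_{6e}\cT^h\qquad\text{for all large }h.
\end{equation}

Since $\theta(z^j)/\eta\in\cJ_{6nj^2}$ has parity $(-1)^\epsilon$, \eqref{basis} gives
\[
\theta(z^j)/\eta=\sbb^{6nj^2}(\scc/\sbb^2)^\epsilon\sum_{i\geq0}p_{j,i}\,(\sa/\sbb)^i,\qquad p_{j,i}\in\cR .
\]
The coefficient of $u^{\epsilon+2i}$ in $\theta(z^j)\sbb^{-6nj^2}$ is $j^\epsilon$ times a polynomial in $j^2$ of degree at most $i$. As $\sa/\sbb$ is a local parameter in $u^2$, the same is true of $p_{j,i}$. So for $i<r$, \eqref{vandermonde} shows that the polynomial
\[
\sum_jw_jj^{-l}p_{j,i}\,Z^{nj^2}\in\cR[Z]
\]
vanishes to order $r-i$ at $Z=1$. It is also divisible by $Z^e$. Hence the $i$-th term of $F/t^{l+1}$ lies in
\[
(\scc/t)^\epsilon(\sa/t^2)^i\,\sbb^{6e-i-2\epsilon}\Bigl(\frac{\sbb^6-1}{t^2}\Bigr)^{r-i}\cR[\sbb^6].
\]
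For $i\geq r$, the term with indices $(j,i)$ lies in $\cS^{r+\epsilon}_{6nj^2}$. Now \eqref{claim} follows from Lemma \ref{lem:switch} and \eqref{products}.

The series $\sum_{m>0}m^lz^{-m}$ is the expansion of a Laurent polynomial divided by $t^{l+1}$. Its product with $F$ therefore lies in $\cS^e_{6e}\cT^h$. The constant term of this product in $z$ is
\[
\frac1\eta\sum_jw_jj^{-l}\sum_{m>0}(jm)^l\phi_l(m)q^{m^2/24n}=\frac1\eta\sum_{m>0}m^l\phi_l(m)q^{m^2/24n}.
\]
Summing over $l$, we see that $I(\phi)/\eta$ is the constant term of an element of $\cS^e_{6e}\cT^h$. So is $q^{k^2/2}/\eta$ for $k\in s\Z$, since it is a Fourier coefficient of an element of $\cJ_{6n}$.

Apply this to the finitely many series \eqref{zhat}, with the same $e$ and $h$. Only finitely many coefficients from $\cR$ occur. Choose $V_L$ for them by Lemma \ref{lem:lattice}, and let $T$ act trivially on it. Then each $q^{-\delta}\hat Z_{\mathfrak s}(Y)/\eta$ is a linear combination of singlet characters of
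\[
\cW(2)^{\otimes12e}\otimes\cW(2,3)^{\otimes h}\otimes V_L .
\]
All of these series have rational coefficients, so the combination can be chosen over $\Q$. This completes the proof.

\begin{remark}\label{rem:periodic}
If $\phi$ is periodic, then $l=r=0$ and $F/t\in\cS^1_{6n}$. In this case $\cW(2,3)$ is not needed, and the resulting VOA is simple.
\end{remark}

\section{Main results II: the obstruction}

In this section we prove Theorem \ref{thmC}. The obstruction attached to $I(\phi)$ is the theta constant $\Theta[\phi']$. We first show that it extends to a well-defined functional on partial theta functions of all ranks.

\subsection{Iterated integrals}
For a quasi-polynomial $\phi$ on $\R$, put $\vartheta_\phi(\tau)=\sum_kk\phi(k)q^{k^2/2}$. This depends only on the odd part of $\phi$. Define
\[
I(\phi_1,\dots,\phi_d)=\int_{0<s_1<\dots<s_d}\prod_{j=1}^d\vartheta_{\phi_j}(\tau+is_j^2)\,ds_j,\qquad I(\emptyset)=1 .
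\]
For $d=1$ and odd $\phi$, this is the false theta function $I(\phi)$. Such integrals are used in \cite{BKMN} to complete false theta functions, and the Stokes phenomenon below is well known for $d=1$ (see e.g.\ \cite{AMi}).

\begin{theorem}\label{thm:independence}
The $\cM'$-linear map $I$ from $\cM'\otimes\bigoplus_{d\geq0}\mathcal L^{\otimes d}$ to holomorphic functions on $\HH$ is injective.
\end{theorem}

\begin{proof}
Fix linearly independent $\phi_1,\dots,\phi_n\in\mathcal L$. We work in the free algebra on letters $e_1,\dots,e_n$, modulo words longer than a given bound. Let $\mathbf I=\sum I(\phi_{i_1},\dots,\phi_{i_d})e_{i_1}\cdots e_{i_d}$, evaluated at $\tau=i/y$.

\emph{Step 1: change of variables.}
Write $\phi\in\mathcal L$ as $\sum_lk^lc_l(k)$, where each $c_l$ is a sum of periodic functions supported on lattices. Let $\hat c_l(\omega)$ be the Fourier coefficients of $c_l$, regarded as a measure. With $D=\frac1{2\pi i}\partial_\omega$, Poisson summation gives
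\begin{equation}\label{psi}
\psi_\phi(v):=\tfrac12v^{-3/2}\vartheta_\phi(i/v)=\frac i2\sum_{\omega}\sum_l\hat c_l(\omega)\,D^l\bigl(\omega e^{-\pi v\omega^2}\bigr).
\end{equation}
The terms $\pm\omega$ are equal, and the term $\omega=0$ is a polynomial in $v$. The sum of the other terms is $O(e^{-cv})$ on $(0,\infty)$ for some $c>0$.

Substitute $1/y+s^2=1/v$, and put $\varrho=\sqrt{1-v/y}$. Then $\mathbf I$ is the transport from $v=y$ to $v=0$ for the equation $dU=U\Omega$, where
\[
\Omega=-\sum_j\psi_{\phi_j}(v)\,e_j\,\frac{dv}\varrho .
\]
Write $\Omega=\Omega_0+\Omega_1$, where $\Omega_0$ comes from $\omega=0$. Let $G(v)$ be the transport of $\Omega_0$ from $y$ to $v$. Since $-dv/\varrho=2y\,d\varrho$, both $G$ and $G^{-1}$ are polynomial in $y$ and $\varrho$. We have $\mathbf I=\tilde{\mathbf I}\,G(0)$, where $\tilde{\mathbf I}$ is the transport of $\tilde\Omega=G\Omega_1G^{-1}$ from $y$ to $0$.

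\emph{Step 2: the Stokes factor.}
For $y\in\C\setminus[0,\infty)$, let $\mathbf J(y)$ be the transport of $\tilde\Omega$ from $\infty$ to $0$ along the positive axis. Its coefficients are finite sums of integrals
\[
y^m\int h(v_1,\dots,v_d)\prod_j(1-v_j/y)^{m_j/2}\,dv_j,\qquad m_j\geq-1,\quad|h|\leq Ce^{-c\sum v_j}.
\]
By Taylor's formula, $\mathbf J$ has an asymptotic Laurent expansion $\hat{\mathbf J}$ in $1/y$. On the sector $|\arg(-y)|\leq3\pi/4$, its $k$-th remainder is at most $C^kk!\,|y|^{-k}$ times a fixed power of $|y|$. The boundary values $\mathbf J^\pm$ on the positive axis, and $\tilde{\mathbf I}$, have the same expansion, because the region where some $v_j>y/2$ contributes an exponentially small amount.

We have $\mathbf J^\pm=\mathbf K^\pm\tilde{\mathbf I}$, where $\mathbf K^\pm$ is the transport from $\infty$ to $y$ with $\varrho=\pm i\sqrt{v/y-1}$. Substituting $v=y+\sigma$ and using \eqref{psi}, we obtain
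\begin{equation}\label{stokes}
\mathbf J^-=\mathbf K^-(\mathbf K^+)^{-1}\mathbf J^+=\Bigl(1+\sum_{\lambda>0}e^{-\lambda y}S_\lambda(y)\Bigr)\mathbf J^+ .
\end{equation}
Here $\lambda$ runs over a discrete set, and the terms beyond $\lambda$ sum to $O(e^{-\lambda'y})$ for some $\lambda'>\lambda$. Each $S_\lambda$ is a combination of nonempty words with coefficients in $\C[y^{\pm1/2}]$.

Since $\int_0^\infty\omega e^{-\pi\sigma\omega^2}\sigma^{-1/2}d\sigma=1$ for $\omega>0$, the coefficient of $e_j$ in $S_{\pi\omega^2}$ is a fixed nonzero multiple of $\sqrt y\,\rho_\omega(\phi_j;y)$, where
\[
\rho_\omega(\phi;y)=e^{\pi y\omega^2}\sum_l\hat c_l(\omega)D^le^{-\pi y\omega^2}.
\]
For fixed $y>0$, the function $e^{\pi y\omega^2}D^le^{-\pi y\omega^2}$ is a polynomial in $\omega$ of degree exactly $l$. For each $\Q$-structure the $\hat c_l$ are periodic, and the supports belonging to different $\Q$-structures meet only at $0$. Hence
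\begin{equation}\label{detect}
\rho_\omega(\phi;y)=0\ \text{ for all }\omega>0\quad\Longrightarrow\quad\phi=0 .
\end{equation}

\emph{Step 3: formal independence.}
Let $\Bbbk$ be the field of convergent Laurent series in $y^{-1/2}$. Let $\mathcal N$ be the space of $\Bbbk$-linear functionals $p$ on words such that $p(\hat{\mathbf J})=0$. We show that $\mathcal N=0$.

Since $\hat{\mathbf J}$ involves only integral powers of $y$, the space $\mathcal N$ is spanned by functionals with the same property. For such a $p$, the remainder estimate shows that $p(\mathbf J)$ is exponentially small on a sector of opening greater than $\pi$. By Watson's uniqueness theorem it vanishes. Thus $p(\mathbf J^\pm)=0$ for all $p\in\mathcal N$, and \eqref{stokes} gives
\[
\sum_\lambda e^{-\lambda y}p(S_\lambda\mathbf J^+)=0 .
\]
For the smallest $\lambda$, the function $p(S_\lambda\mathbf J^+)$ has zero asymptotic expansion. So $p(S_\lambda\,\cdot\,)\in\mathcal N$, and this term vanishes identically. By induction, $p(S_\lambda\,\cdot\,)\in\mathcal N$ for all $\lambda$.

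Suppose that $\mathcal N\neq0$. Choose $0\neq p\in\mathcal N$ such that the maximal length $d$ of a word not killed by $p$ is as small as possible. Then $d\geq1$, and $p(S_\lambda\,\cdot\,)=0$ for all $\lambda$ by minimality. Take a word $w$ of length $d-1$ and a large $y$ such that
\[
\phi=\sum_jp(e_jw)(y)\,\phi_j\neq0 .
\]
The equations $p(S_{\pi\omega^2}w)=0$ say that $\rho_\omega(\phi;y)=0$ for all $\omega>0$, contrary to \eqref{detect}.

\emph{Step 4: conclusion.}
At $\tau=i/y$, an element of $\cM'$ is a convergent sum $\sum_\lambda e^{-\lambda y}p_\lambda(y)$ with $p_\lambda\in\Bbbk$, and only finitely many $\operatorname{Re}\lambda$ lie below any bound. Given a nontrivial $\cM'$-linear relation among the coefficients of $\mathbf I$, keep the terms with minimal $\operatorname{Re}\lambda$. A nonzero trigonometric polynomial does not tend to zero, so the asymptotic series belonging to each such $\lambda$ vanishes. This gives a nonzero functional $p$ with $p(\hat{\mathbf J}G(0))=0$. As $G(0)$ is invertible, this contradicts Step 3.
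\end{proof}

By Theorem \ref{thm:independence}, there is a unique $\cM'$-linear map $\Pi$ from the image of $I$ to $\cM'$ such that
\[
\Pi\bigl(I(\phi)\bigr)=\Theta[\phi'],\qquad\Pi\bigl(I(\phi_1,\dots,\phi_d)\bigr)=0\quad(d\neq1).
\]
Note that $\Theta[\phi']$ also depends only on the odd part of $\phi$.

\subsection{Decomposition by solid angles}
Let $H\subseteq E$ be a rational subspace and $C$ a rational polyhedral cone spanning $H$. For $k\in H$, put
\[
a_C(k,s)=\int_Ce^{-\pi|n-sk|^2}dn,\qquad a_C(k)=\lim_{s\to\infty}a_C(k,s).
\]
Thus $a_C(k)$ is the solid angle of $C$ at $k$. We extend $a_C$ by zero outside $H$. For a facet $F$ of $C$, let $\nu_F\in H$ be the inward unit normal.

\begin{lemma}\label{lem:cone}
For a quasi-polynomial $\phi$ on $H$, the series $\Theta[\phi\,a_C]$ lies in the image of $I$, and
\[
\Pi\bigl(\Theta[\phi\,a_C]\bigr)=\sum_Fa_F(0)\,\Theta[\partial_{\nu_F}\phi].
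\]
\end{lemma}

\begin{proof}
The divergence theorem gives the usual equation for generalized error functions (cf.\ \cite{ABMP}):
\[
\partial_sa_C(k,s)=\sum_F(\nu_F,k)\,e^{-\pi s^2(\nu_F,k)^2}a_F(k_F,s),
\]
where $k_F$ is the projection of $k$ to $\nu_F^\perp$. For each $F$, write $\phi=\sum_j\phi_{F,j}\otimes\phi^{F,j}$ with quasi-polynomials on $\R\nu_F$ and $\nu_F^\perp$. The series $\Theta_{C,s}[\phi]=\sum_ka_C(k,s)\phi(k)q^{|k|^2/2}$ then satisfies
\[
\partial_s\Theta_{C,s}[\phi]=\sum_{F,j}\vartheta_{\phi_{F,j}}(\tau+is^2)\,\Theta_{F,s}[\phi^{F,j}],\qquad\Theta_{C,0}[\phi]=a_C(0)\Theta[\phi].
\]
Integrating repeatedly and letting $s\to\infty$, we obtain
\[
\Theta[\phi\,a_C]=a_C(0)\Theta[\phi]+\sum_{F,j}a_F(0)\,\Theta[\phi^{F,j}]\,I(\phi_{F,j})+\cdots,
\]
where the dots are an $\cM$-linear combination of integrals of length at least two. Now apply $\Pi$.
\end{proof}

Let $\cP_H\subseteq\cP(E)$ be the span of the functions $\phi(k)a_C(k-t)$, where $C$ spans $H$ and $t\in H^\perp$ is rational. Solid angles are additive. So an element of $\cP_H$ can be written as a finite sum
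\begin{equation}\label{chambers}
f_H(t+h)=\sum_C\phi_{C,t}(h)\,a_C(h)\qquad(t\in H^\perp,\ h\in H).
\end{equation}
Here $C$ runs over the closed chambers of a central hyperplane arrangement in $H$, and the quasi-polynomials $\phi_{C,t}$ vanish for all but finitely many $t$.

\begin{lemma}\label{lem:decomposition}
We have $\cP(E)=\bigoplus_H\cP_H$.
\end{lemma}

\begin{proof}
Let $P$ be a polyhedron with affine hull $t+H$, where $t\perp H$, and with recession cone $C$. Put $a_C=0$ if $C$ does not span $H$. On $t+H$, the functions $1_P$ and $a_C(\,\cdot-t)$ agree outside a bounded neighborhood of finitely many rational hyperplanes. The support of a quasi-polynomial $\phi$ meets this neighborhood inside finitely many hyperplanes. By induction on $\dim P$, it follows that $\phi1_P\in\sum\cP_H$.

Suppose that $\sum f_H=0$, and take $H$ of maximal dimension with $f_H\neq0$. Then each $\phi_{C,t}$ in \eqref{chambers} vanishes on $C$ outside finitely many hyperplanes. Hence it is zero, a contradiction.
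\end{proof}

In particular, $\Pi(\Theta[f])$ is defined for every $f\in\cM\otimes\cP(E)$.

For $f\in\cP(E)$ and $0\neq v\in E_\Q$, let $f^v$ be the function which is quasi-polynomial on each line parallel to $v$ and agrees with $f$ far out in the direction $v$. The operation $f\mapsto f^v$ commutes with translations. It replaces $a_C$ by $a_{C+\R v}$ if $v\in C$, and by zero otherwise. Thus it preserves $\cP_H$, and kills it unless $v\in H$. We denote translation by $\alpha$ by $\mathsf T_\alpha$.

\begin{lemma}\label{lem:torsion}
Suppose that $\psi\in\cP(E)$ is killed by $\prod_{i=1}^d(1-\mathsf T_{\alpha_i})$, with $\alpha_i\neq0$ rational. Then the component of $\psi$ in $\cP_{\{0\}}$ is zero.
\end{lemma}

\begin{proof}
The function $\psi'=\prod_{i\geq2}(1-\mathsf T_{\alpha_i})\psi$ has period $\alpha_1$, so $(\psi')^{\alpha_1}=\psi'$. Hence $\psi-\psi^{\alpha_1}$ is killed by the product over $i\geq2$. It has the same component in $\cP_{\{0\}}$ as $\psi$, and we conclude by induction on $d$.
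\end{proof}

\begin{lemma}\label{lem:vanishing}
Let $f\in\cM\otimes\cP(E)$, and let $\Gamma\subset E_\Q$ be a full lattice. Suppose that for each $0<q<1$,
\[
\sum_kf(k)q^{|k-n|^2/2}\longrightarrow0\qquad\text{as $n\to\infty$ in }\Gamma .
\]
Then $\Pi(\Theta[f])=0$.
\end{lemma}

\begin{proof}
Write the components $f_H$ as in \eqref{chambers}. By Lemma \ref{lem:cone}, it suffices to show that
\begin{equation}\label{goal}
\Theta[\partial_\nu\phi_{C,t}]=0\qquad\text{for all $H\neq0$, all $C$ and $t$, and all $\nu\in H$}.
\end{equation}
We may fix $\tau\in i\R_{>0}$, so that $f$ is complex valued. Choose $v\in\Gamma$ in the interior of $C$. Among the finitely many linear hyperplanes which define the subspaces and cones occurring in $f$, we require that $v$ lie only on those containing $H$. After replacing $v$ by a multiple, we may assume that all periodic factors in $f$ have period $v$.

Fix $n\in\Gamma$. For large $N$ we have $f(k+Nv)=f^v(k+Nv)$ on a ball $|k|\leq cN$. The hypothesis therefore implies that
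\[
\sum_kf^v(k+Nv)\,q^{|k-n|^2/2}\longrightarrow0\qquad(N\to\infty).
\]
This expression is a polynomial in $N$, so it vanishes for $N=0$.

By the choice of $v$, all cones occurring in $f^v$ are invariant under $H$. Hence a full sublattice of $\Gamma\cap H$ acts unipotently on the span of the $H$-derivatives of $f^v$. Taking logarithms, we see that $\partial_\nu f^v$ is a linear combination of $\Gamma$-translates of $f^v$. Define $\psi\in\cP(H^\perp)$ by
\[
\psi(t)=\sum_{h\in H}(\partial_\nu f^v)(t+h)\,q^{|h|^2/2}.
\]
We have shown that
\begin{equation}\label{convolution}
\sum_t\psi(t)q^{|t-n|^2/2}=0\qquad(n\in\Gamma\cap H^\perp).
\end{equation}

The lattice points of a rational polyhedron form a finite disjoint union of translates of free commutative monoids. So there is a product $\mathsf D$ of operators $1-\mathsf T_\alpha$, with $0\neq\alpha\in\Gamma\cap H^\perp$, such that $\mathsf D\psi$ has finite support. It again satisfies \eqref{convolution}. The characters $n\mapsto q^{-(t,n)}$ of $\Gamma\cap H^\perp$ are distinct, so $\mathsf D\psi=0$.

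By Lemma \ref{lem:torsion}, the component of $\psi$ in $\cP_{\{0\}}$ vanishes. A component $f_{H'}$ contributes to $\psi$ only if $H'\supseteq H$, and then its contribution lies in $\cP_{H'\cap H^\perp}$. The component in $\cP_{\{0\}}$ thus comes from $f_H$ alone, and equals $t\mapsto\Theta[\partial_\nu\phi_{C,t}]$. This proves \eqref{goal}.
\end{proof}

\subsection{Proof of Theorem \ref{thmC}}

\begin{theorem}\label{thm:Pi}
Every singlet character of a simple $C_2$-cofinite VOA lies in the kernel of $\Pi$.
\end{theorem}

\begin{proof}
It suffices to treat a nonzero weight space of a simple equivariant module $M$. After a shift, this weight space is $M^0$, and we may replace $T$ by its image in the automorphism group of the VOA. Take $f$ and $\Gamma$ as in Corollary \ref{cor:partial}, so that $\ch_qM^0=\Theta[f]$. The sum $\sum_n\ch_qM^n$ converges for $0<q<1$, so its terms tend to zero. Now apply Lemma \ref{lem:vanishing}.
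\end{proof}

Let us apply $\Pi$ to an identity as in Theorem \ref{thmC}. The right-hand side goes to zero by Theorem \ref{thm:Pi}. By \eqref{zhat}, we obtain
\[
g\,q^\delta\,\Theta[\phi_Y']=0 .
\]
For $N\geq4$, the quasi-polynomial $\phi'_Y$ is even and nonzero by \eqref{phiY}, so $\Theta[\phi'_Y]\neq0$. Hence $g=0$, and Theorem \ref{thmC} is proved.

The same argument, together with the proof of Theorem \ref{thmB} and Remark \ref{rem:periodic}, gives the following.

\begin{corollary}
Let $\phi\in\mathcal L$ be supported on a lattice. Then $I(\phi)/\eta$ is a linear combination of singlet characters of a $C_2$-cofinite VOA. This VOA can be chosen simple if and only if $\phi$ is periodic.
\end{corollary}

\begin{thebibliography}{CCFGH}

\bibitem[AN]{AN} T.~Abe and K.~Nagatomo, \emph{Finiteness of conformal blocks over compact Riemann surfaces}, Osaka J. Math. 40 (2003).

\bibitem[AM1]{AM1} D.~Adamovi\'c and A.~Milas, \emph{On the triplet vertex algebra $\mathcal W(p)$}, Adv. Math. 217 (2008).

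\bibitem[AM2]{AM2} D.~Adamovi\'c and A.~Milas, \emph{On $\mathcal W$-algebras associated to $(2,p)$ minimal models and their representations}, Int. Math. Res. Not. (2010).

\bibitem[ABMP]{ABMP} S.~Alexandrov, S.~Banerjee, J.~Manschot and B.~Pioline, \emph{Indefinite theta series and generalized error functions}, Selecta Math. 24 (2018).

\bibitem[AMi]{AMi} J.~E.~Andersen and W.~E.~Misteg{\aa}rd, \emph{Resurgence analysis of quantum invariants of Seifert fibered homology spheres}, J. London Math. Soc. 105 (2022).

\bibitem[BKMN]{BKMN} K.~Bringmann, J.~Kaszian, A.~Milas and C.~Nazaroglu, \emph{Higher depth false modular forms}, Commun. Contemp. Math. 25 (2023).

\bibitem[BM]{BM} K.~Bringmann and A.~Milas, \emph{W-algebras, higher rank false theta functions, and quantum dimensions}, Selecta Math. 23 (2017).

\bibitem[Bu]{Bu} G.~Buhl, \emph{A spanning set for VOA modules}, J. Algebra 254 (2002).

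\bibitem[CCFGH]{CCFGH} M.~Cheng, S.~Chun, F.~Ferrari, S.~Gukov and S.~Harrison, \emph{3d modularity}, J. High Energy Phys. (2019); arXiv:1809.10148.

\bibitem[CFGHP]{CFGHP} M.~Cheng, S.~Chun, B.~Feigin, F.~Ferrari, S.~Gukov, S.~Harrison and D.~Passaro, \emph{3-manifolds and VOA characters}, Comm. Math. Phys. 405 (2024); arXiv:2201.04640.

\bibitem[CR]{CR} T.~Creutzig and D.~Ridout, \emph{Logarithmic conformal field theory: beyond an introduction}, J. Phys. A 46 (2013).

\bibitem[DLM]{DLM} C.~Dong, H.~Li and G.~Mason, \emph{Modular-invariance of trace functions in orbifold theory and generalized moonshine}, Comm. Math. Phys. 214 (2000).

\bibitem[EZ]{EZ} M.~Eichler and D.~Zagier, \emph{The theory of Jacobi forms}, Birkh\"auser, 1985.

\bibitem[FGST]{FGST} B.~Feigin, A.~Gainutdinov, A.~Semikhatov and I.~Tipunin, \emph{Logarithmic extensions of minimal models: characters and modular transformations}, Nuclear Phys. B 757 (2006).

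\bibitem[FT]{FT} B.~Feigin and I.~Tipunin, \emph{Logarithmic CFTs connected with simple Lie algebras}, arXiv:1002.5047.

\bibitem[FIMT]{FIMT} H.~Fuji, K.~Iwaki, H.~Murakami and Y.~Terashima, \emph{Witten--Reshetikhin--Turaev function for a knot in Seifert manifolds}, Comm. Math. Phys. 386 (2021).

\bibitem[GN]{GN} M.~Gaberdiel and A.~Neitzke, \emph{Rationality, quasirationality and finite W-algebras}, Comm. Math. Phys. 238 (2003).

\bibitem[GG]{GG} R.~Gordon and E.~Green, \emph{Graded Artin algebras}, J. Algebra 76 (1982).

\bibitem[GPPV]{GPPV} S.~Gukov, D.~Pei, P.~Putrov and C.~Vafa, \emph{BPS spectra and 3-manifold invariants}, J. Knot Theory Ramifications 29 (2020).

\bibitem[IK]{IK} K.~Iohara and Y.~Koga, \emph{Representation theory of the Virasoro algebra}, Springer, 2011.

\bibitem[KM]{KM} M.~Krauel and G.~Mason, \emph{Jacobi trace functions in the theory of vertex operator algebras}, Commun. Number Theory Phys. 9 (2015).

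\bibitem[LS]{LS} H.~Li and S.~Sugimoto, \emph{A Lie algebraic pattern behind logarithmic CFTs}, arXiv:2409.07381.

\bibitem[McR]{McR} R.~McRae, \emph{Rigidity for pivotal braided r-categories of moderate growth and applications to vertex operator algebras}, arXiv:2611.17732.

\bibitem[MS]{MS} R.~McRae and V.~Sopin, \emph{A tensor category construction of the $W_{p,q}$ triplet vertex operator algebra and applications}, SIGMA 22 (2026); arXiv:2508.18895.

\bibitem[Miy]{Miy} M.~Miyamoto, \emph{Modular invariance of vertex operator algebras satisfying $C_2$-cofiniteness}, Duke Math. J. 122 (2004).

\bibitem[St]{St} B.~Sturmfels, \emph{On vector partition functions}, J. Combin. Theory Ser. A 72 (1995).

\bibitem[Sug1]{Sug1} S.~Sugimoto, \emph{On the Feigin--Tipunin conjecture}, Selecta Math. 27 (2021).

\bibitem[Sug2]{Sug2} S.~Sugimoto, \emph{Hypercubic structures behind $\hat Z$-invariants}, arXiv:2501.12985.

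\bibitem[Tan]{Tan} D.~Tan, \emph{Differential equations for twisted intertwining operators in abelian orbifold conformal field theory}, arXiv:2611.16391.

\bibitem[Zhu]{Zhu} Y.~Zhu, \emph{Modular invariance of characters of vertex operator algebras}, J. Amer. Math. Soc. 9 (1996).

\end{thebibliography}

\end{document}
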